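\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\setlist[enumerate]{noitemsep}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\UU}{{\mathbb U}}
\newcommand{\cee}{{\mathbb C}}
\newcommand{\rat}{{\mathbb Q}}
\newcommand{\ga}{{\mathbb G}_a}
\newcommand{\call}{{\mathcal L}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\acl}{{\rm acl}}
\newcommand{\dcl}{{\rm dcl}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Aut}{{\rm Aut}}
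\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\begin{document}

\title{Groups without generic types in NSOP$_1$ theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an NSOP$_1$ expansion of the complex field in which $\SL_2$ is
the union of four definable sets, each with infinitely many pairwise disjoint
translates. Groups in NSOP$_1$ theories therefore need not have generic types,
whether these are defined by forking or by Kim-forking. The same construction
yields a theory of SU-rank $1$ in which definable amenability is not preserved
by products and does not give a bi-invariant measure. In that theory, no
translation invariant measure on the additive group of the field is invariant
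over a small model.
\end{abstract}

\section{Introduction}

We show that the theory of generic types does not extend from simple theories
to NSOP$_1$ theories. A type on a definable group is \emph{generic} if, roughly
speaking, none of its translates forks. Pillay (\cite{Pi}) proved that every
group definable in a simple theory has such types, and the study of
stabilizers, connected components and fields in simple theories rests on this
result. Kaplan and Ramsey (\cite{KR}) showed that much of the forking calculus
survives in NSOP$_1$ theories, once forking is replaced by Kim-forking. No
corresponding theory of groups has been found.

Our starting point is the work of Chatzidakis and Ramsey \cite{CR1}. They
proved that groups definable in perfect $e$-free and $\omega$-free PAC fields
are \emph{definably amenable}, that is, carry a left invariant finitely additive
probability measure on their definable subsets. In \cite{CR2} they extended
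this to bounded perfect PAC fields and to perfect Frobenius fields. Part of
their motivation was that $\omega$-free PAC fields are NSOP$_1$, and might
indicate what to expect of groups in that class. An invariant measure does
supply types none of whose translates divides, and Bossut (\cite{B}) used
these measures and a stabilizer theorem to map bounded index subgroups of
groups definable in $\omega$-free PAC fields to algebraic groups.

Two obstacles to a general theory were known. Dobrowolski (\cite{D}) showed
that the literal analogue of Pillay's definition can fail to be satisfied, in
a vector space with a bilinear form. And there are groups in simple theories
which are not definably amenable (\cite{CHKKMPR}). However, the first group is
abelian and the second has a simple theory, so both have types none of whose
translates divides. The question left by these examples is whether every group
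in an NSOP$_1$ theory has a type none of whose translates Kim-divides. This is
the least that one could ask of a generic type.

The answer is no (Theorem \ref{main} and Corollary \ref{algebraic}). In a
suitable NSOP$_1$ expansion of $\cee$, the group $\SL_2(\cee)$ is covered by
four definable sets, each of which is a transversal for an infinite definable
subgroup. Over any set of parameters, every type then has a translate which
divides along \emph{every} non-constant indiscernible sequence, so no variant
of the definition can help. A connected complex algebraic group has such an
expansion if and only if it is not solvable.

We also show that definable amenability itself is a fragile substitute for
generic types. In an NIP theory, a definably amenable group has a left
invariant measure which is definable, hence invariant over a small model
(\cite{HP}). It also has a bi-invariant measure (\cite{CS}), and products of
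definably amenable groups are definably amenable. Theorem \ref{simple-main}
gives an expansion of an algebraically closed field, of SU-rank $1$, where all
three statements fail. The first already fails for the additive group of the
field. We know of no earlier counterexamples to them.

Both theories come from one construction. Given a forest definable in a stable
theory, we let each vertex choose two of its neighbours, generically, subject
to the condition that every edge is chosen from at least one of its ends. The
result is always NSOP$_1$, and is simple if the forest is locally finite.
Without the condition on edges this would be a generic Skolemization, as in
\cite{KrR}. The idea of adding a generic paradoxical decomposition is due to
\cite{CHKKMPR}. Chernikov (\cite{C}) extended it to stable groups without the
finite cover property. From his paper we take the use of that hypothesis in
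the axioms, and the idea of producing a type with a large stabilizer from a
colouring which is invariant under a group of automorphisms. In those papers
the underlying graphs are locally finite, whereas our main example has vertices
of infinite degree. Closest to it is Mutchnik's NSOP$_1$ theory without the
existence axiom (\cite{M}), which also exploits an acyclic incidence structure;
we obtain another such theory in Remark \ref{existence}. All our examples are
proper expansions, and we do not obtain a pure field or a pure group with these
properties.

Section 2 recalls the notions of genericity and the criteria for simplicity and
NSOP$_1$ that we use. Section 3 contains the construction, and the proof that
generic types need not exist. Section 4 treats measures in simple theories,
and ends with some questions.

\section{Preliminaries}

\begin{notation}
We write $\UU$ for a monster model of the theory under discussion. Parameter
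sets and models are small unless we say otherwise. A \emph{measure} is a
finitely additive probability measure on definable sets; it is \emph{global}
if all parameters from $\UU$ are allowed. If $G$ is a $\emptyset$-definable
group, $S_G(A)$ is the space of types over $A$ which concentrate on $G$.
\end{notation}

\begin{defn}
Let $M$ be a model. A formula $\varphi(x,b)$ \emph{Kim-divides} over $M$ if
$\{\varphi(x,b_i)\mid i<\omega\}$ is inconsistent, for some Morley sequence
$(b_i)$ over $M$ in a global $M$-invariant extension of $\tp(b/M)$ (see
\cite{KR}). We call $p\in S_G(M)$ \emph{Kim-f-generic} if there are no $X\in p$
and $g\in G$ such that $gX$ Kim-divides over $M$.
\end{defn}

\begin{rem}\label{weakest}
This definition is deliberately weak. Each of the following types is
Kim-f-generic.
\begin{enumerate}
\item The restriction to $M$ of a global type none of whose left translates
forks, or Kim-forks, over $M$.
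\item In an NSOP$_1$ theory, a type $p$ which is generic in the sense of Pillay
for Kim-independence: whenever $a\models p$ is Kim-independent from $g$ over
$M$, so is $ga$. Indeed, for every $g$ there is such an $a$, by extension.
\item A type all of whose members have positive measure, for some global left
invariant measure on $G$. Indeed, among infinitely many sets of the same
positive measure there are arbitrarily many with a common point, so no
translate of a member of the type divides.
\end{enumerate}
By (3), a definably amenable group has Kim-f-generic types over every model.
\end{rem}

\begin{lem}\label{thin}
Suppose that $G$ is the union of finitely many $\emptyset$-definable sets $X_l$,
and that $X_l$ meets each right coset of some infinite $\emptyset$-definable
subgroup $H_l$ in at most one point. Then for every $A$ and every
$p\in S_G(A)$, there are $X\in p$ and $g\in G\setminus\acl(A)$ such that the
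sets $g'X$, for $g'\models\tp(g/A)$, are pairwise disjoint. In particular, $G$
has no Kim-f-generic type over any model.
\end{lem}

\begin{proof}
Choose $l$ with $X_l\in p$, and $g\in H_l\setminus\acl(A)$. If $hx=h'x'$ with
$h,h'\in H_l$ and $x,x'\in X_l$, then $x$ and $x'$ lie in the same right coset,
so $x=x'$ and $h=h'$. This gives the first assertion. For the second, note that
the terms of a Morley sequence in an invariant extension of a non-algebraic
type are distinct.
\end{proof}

Recall that a theory is \emph{nfcp} if for every formula $\varphi(x;y)$ there
is $k$ such that every $k$-consistent set of instances of $\varphi$ is
consistent. This property is preserved by naming constants and by passing to
$T^{eq}$, and it implies stability (\cite{Sh}, II.4).

\begin{fact}\label{nfcp}
The following theories are nfcp: algebraically closed fields of a given
characteristic; pairs $k\subsetneq K$ of such fields {\rm(\cite{Po})};
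non-abelian free groups {\rm(\cite{Sk})}.
\end{fact}

\begin{fact}\label{KP} {\rm(Theorem 4.2 in \cite{KP})}
Suppose that an automorphism invariant ternary relation on $\UU$ satisfies
symmetry, transitivity, finite character, local character, extension, and the
independence theorem over models. Then the theory is simple, and the relation
is non-forking independence.
\end{fact}

\begin{fact}\label{CR} {\rm(Proposition 5.3 in \cite{ChR})}
If $T$ has SOP$_1$, then there are a model $M$ and tuples
$b_0c_0\equiv_Mb_1c_1$ with the following properties. In each of the pairs
$\{c_0,c_1\}$, $\{b_0,c_0\}$, $\{b_1,c_1\}$, the type of one member over $M$ and
the other member is finitely satisfiable in $M$; and
$\tp(b_0/Mc_0)\cup\tp(b_1/Mc_1)$ is inconsistent.
\end{fact}

\begin{defn}
A \emph{forest} is a graph $V$ with no cycles and no isolated vertices. A set
$S\subseteq V$ is \emph{convex} if it contains every path whose ends are in $S$
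(paths do not repeat vertices). A \emph{$2$-orientation} on a set $S\subseteq V$
is a pair of maps $f_1,f_2:S\to V$ such that
\begin{enumerate}
\item $f_i(v)$ is adjacent to $v$, for all $v\in S$ and $i=1,2$;
\item every edge with both ends in $S$ has the form $\{v,f_i(v)\}$.
\end{enumerate}
We say that $v$ \emph{chooses} the edges $\{v,f_1(v)\}$ and $\{v,f_2(v)\}$,
which may coincide.
\end{defn}

The next lemma is the reason for using two functions: it makes extension a
local problem.

\begin{lem}\label{extend}
Let $V$ be a forest, and let $S\subseteq V$ be such that each vertex outside
$S$ has at most one neighbour in $S$. (This holds if $S$ is convex.) Then every
$2$-orientation on $S$ extends to one on $V$.
\end{lem}

\begin{proof}
Pick a root in each connected component of $V\setminus S$. For $w\notin S$, let
$f_1(w)$ be the neighbour of $w$ in $S$, if there is one. If $w$ is not a root,
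let $f_2(w)$ be the next vertex on the path from $w$ to its root. Let the
remaining values be arbitrary neighbours. The edges between $S$ and
$V\setminus S$ are then chosen by means of $f_1$, and those inside
$V\setminus S$ by means of $f_2$.
\end{proof}

\section{Construction of the expansion when $T_0$ defines a forest}

\begin{para}{\bf Setting and notation}. \label{setting}
Let $T_0$ be a complete nfcp theory, and let $V$ be a non-empty
$\emptyset$-definable forest in $T_0^{eq}$. After adding sorts and predicates,
we assume that $T_0$ eliminates quantifiers and imaginaries in its language
$\call_0$, and that $V$ is a sort. We write $\acl_0$, $\dcl_0$, $\equiv^0$ and
$\ind^0$ for the closure operators, equality of types, and non-forking
independence of $T_0$. Types over $\acl_0$-closed sets are stationary in $T_0$.

We let $V(A)$ be the set of vertices in $A$. Every vertex on the path between
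$x$ and $y$ lies in $\dcl_0(xy)$, so $V(A)$ is convex whenever $A=\acl_0(A)$.

Let $\call=\call_0\cup\{f_1,f_2\}$, and let $T_f$ be $T_0$ together with the
axioms saying that $(f_1,f_2)$ is a $2$-orientation on $V$. This theory is
inductive, and it is consistent by Lemma \ref{extend} with $S=\emptyset$. A
subset of a model of $T_f$ is \emph{closed} if it is closed under $\acl_0$,
$f_1$ and $f_2$. The smallest closed set containing $A$ is denoted by $\cl(A)$.
\end{para}

\begin{lem}\label{path}
Let $C\subseteq A,B$ be $\acl_0$-closed sets with $A\ind^0_CB$. Then every path
from a vertex of $A$ to a vertex of $B$ contains a vertex of $C$.
\end{lem}

\begin{proof}
Let the path go from $x\in A$ to $y\in B$. Take $x'\equiv^0_Bx$ with
$x'\ind^0_Bx$. Then $xx'\ind^0_CB$. The vertices $x,x',y$ lie in one tree, so
some vertex $w$ lies on all three paths between them. We have
$$w\in\dcl_0(xy)\cap\dcl_0(x'y)\subseteq\acl_0(Bx)\cap\acl_0(Bx')=B.$$
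Since also $w\in\dcl_0(xx')$, we get $w\in\acl_0(Cxx')\cap B=C$.
\end{proof}

\begin{lem}\label{glue}
Let $N\models T_0$, and let $D_1,\ldots,D_n\subseteq N$ be $\acl_0$-closed, with
$D_i\ind^0_{D_i\cap D_j}D_j$ for $i\neq j$. Suppose that each $V(D_i)$ carries a
$2$-orientation with values in $V(D_i)$, and that these agree on intersections.
Then they have a common extension to a $2$-orientation on $V(N)$.
\end{lem}

\begin{proof}
Put $S=\bigcup_iV(D_i)$. A path from $x\in D_i$ to $y\in D_j$ contains a vertex
$w\in D_i\cap D_j$, by Lemma \ref{path}. Its segment from $x$ to $w$ lies in
$D_i$, and its segment from $w$ to $y$ lies in $D_j$. Hence $S$ is convex. If the
path is a single edge, then $w\in\{x,y\}$, so both ends lie in $D_i$ or both lie
in $D_j$. The union of the given maps is therefore a $2$-orientation on $S$, and
Lemma \ref{extend} applies.
\end{proof}

\begin{para}{\bf The axioms}. \label{axioms}
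Let $M\subseteq N$ be models of $T_f$. A \emph{configuration} in this extension
consists of finite tuples $b$ in $M$ and $c=(c_1,\ldots,c_n)$ in $N$, an integer
$r\leq n$, and an $\call_0$-formula $\varphi(x,y)$ true of $(c,b)$, such that:
\begin{enumerate}
\item $c_1,\ldots,c_r$ are distinct vertices outside $M$, and
$V(M)\cup\{c_1,\ldots,c_r\}$ is convex;
\item each vertex of $M$ which is adjacent to one of $c_1,\ldots,c_r$ occurs
in $b$;
\item for $i=1,2$ and $l\leq r$, we have $f_i(c_l)=c_{\pi(i,l)}$ for some index
$\pi(i,l)$, which we fix;
\item $\varphi$ decides all equalities and adjacencies between the variables of
sort $V$ in $xy$.
\end{enumerate}
Let $z$ be a variable of sort $V$. Let $\beta(x,y;z)$ be the $\call_0$-formula
which says:
\begin{enumerate}[label=(\alph*)]
\item $z\notin\{x_1,\ldots,x_r\}$;
\item if $z$ is adjacent to one of $x_1,\ldots,x_r$, then $z$ occurs in $y$;
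\item every vertex adjacent to two distinct elements of $\{x_1,\ldots,x_r,z\}$
is one of $x_1,\ldots,x_r$ or occurs in $y$.
\end{enumerate}
By (1) and (2), $\beta(c,b;m)$ holds for all $m\in V(M)$. Let $k$ be given by
nfcp for the formula $\varphi\land\beta$, with object variables $x$, and put
$$\psi(y)=\forall z_1\ldots\forall z_k\,\exists x\,
\Bigl(\varphi(x,y)\land\bigwedge_{j\leq k}\beta(x,y;z_j)\Bigr).$$
Since $M\prec N$ in $\call_0$, we have $M\models\psi(b)$. The \emph{axiom of the
configuration} is
$$\forall y\,\Bigl(\psi(y)\to\exists x\,\bigl(\varphi(x,y)\land
\bigwedge_{i=1,2}\ \bigwedge_{l\leq r}f_i(x_l)=x_{\pi(i,l)}\bigr)\Bigr).$$
We let $T^*$ be $T_f$ together with the axioms of all configurations, in all
extensions of models of $T_f$.
\end{para}

\begin{prop}\label{companion}
The models of $T^*$ are the existentially closed models of $T_f$. Thus $T^*$ is
the model companion of $T_f$.
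\end{prop}

\begin{proof}
Let $M\models T^*$ and $M\subseteq N\models T_f$, and suppose that a
quantifier-free formula over $M$ has a solution in $N$. After introducing
variables for subterms, we may assume that it is the conjunction of an
$\call_0$-formula and of equations $f_i(u)=v$. Coordinates of the solution which
lie in $M$ may be treated as parameters, so we may assume that the arguments $u$
take values outside $M$.

Add to these values the paths between them, and the shortest path from each of
them to $V(M)$ when there is one. This produces finitely many vertices
$c_1,\ldots,c_r$ outside $M$ which satisfy (1). By convexity of $V(M)$, each
$c_l$ has at most one neighbour in $M$. So we can enlarge the tuples and
strengthen the $\call_0$-formula to obtain a configuration. Its axiom, applied
to $b$, gives a solution in $M$.

Conversely, let $M'$ be an existentially closed model of $T_f$. Take a
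configuration as in \ref{axioms}, and let $b'\in M'$ satisfy $\psi$. By the
choice of $k$, the set
$$\{\varphi(x,b')\land\beta(x,b';m)\mid m\in V(M')\}$$
is realised by a tuple $c'$ in some $\call_0$-elementary extension $N'$ of $M'$.
The vertices $c'_1,\ldots,c'_r$ are distinct, and lie outside $M'$ by (a). Put
$S=V(M')\cup\{c'_1,\ldots,c'_r\}$. A vertex with two neighbours in $S$ belongs
to $S$: use convexity of $V(M')$ if both neighbours are in $M'$, and (c)
otherwise.

Extend $f_1,f_2$ from $V(M')$ to $S$ by setting $f_i(c'_l)=c'_{\pi(i,l)}$. By
(4), this vertex is adjacent to $c'_l$. Consider an edge with both ends in $S$,
but not both in $M'$. By (b), one end is some $c'_l$ with $l\leq r$, and the
other is of the same form or occurs in $b'$. By (4), the corresponding
coordinates of $cb$ form an edge of $N$. A vertex of $M$ only chooses edges of
$M$, so this edge of $N$ is chosen by one of $c_1,\ldots,c_r$. By (4) again, our
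edge is chosen by the corresponding vertex of $c'$.

We thus have a $2$-orientation on $S$. By Lemma \ref{extend} it extends to
$V(N')$, which makes $N'$ a model of $T_f$ containing $M'$. The conclusion of
the axiom holds for $b'$ in $N'$, and therefore in $M'$.
\end{proof}

\begin{cor}\label{types}
An $\call_0$-elementary bijection between closed subsets of two models of $T^*$,
which commutes with $f_1$ and $f_2$, is $\call$-elementary.
\end{cor}

\begin{proof}
Identify the two closed sets with one set $A$, and embed the two models in a
model of $T_0$ so that they are independent over $A$. Their intersection is then
$A$. By Lemma \ref{glue} they are substructures of one model of $T_f$, hence of
one model of $T^*$. Now use model completeness.
\end{proof}

From now on $T$ is any completion of $T^*$, and $\UU\models T$.

\begin{prop}\label{IT}
Let $A,B,Z_0,Z_1$ be closed subsets of $\UU$ containing a closed set $C$, with
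$Z_0$ and $Z_1$ enumerated. Assume that
$$A\ind^0_CB,\qquad Z_0\ind^0_CA,\qquad Z_1\ind^0_CB,\qquad Z_0\equiv_CZ_1.$$
Then there is $Z$ with $Z\equiv_AZ_0$, $Z\equiv_BZ_1$ and $Z\ind^0_CAB$.
\end{prop}

\begin{proof}
Put $D_1=\cl(AB)$, and work in a sufficiently saturated model $N$ of $T_0$
containing $D_1$. Choose $Z\equiv^0_CZ_0$ with $Z\ind^0_CD_1$. By stationarity,
$ZA\equiv^0Z_0A$ and $ZB\equiv^0Z_1B$. Extend the two resulting elementary maps
to $\call_0$-elementary bijections $\cl(Z_0A)\to D_2$ and $\cl(Z_1B)\to D_3$,
chosen so that
$$D_2\ind^0_{ZA}D_1\qquad\hbox{and}\qquad D_3\ind^0_{ZB}D_1D_2.$$
Transport $f_1,f_2$ to $D_2$ and $D_3$ along these bijections.

From $Z\ind^0_AD_1$ and $D_2\ind^0_{ZA}D_1$ we get $D_2\ind^0_AD_1$. In the same
way, $D_3\ind^0_BD_1$. Since $A,B,Z$ are independent over $C$, we have
$B\ind^0_ZA$. Together with $B\ind^0_{ZA}D_2$, this gives $B\ind^0_ZD_2$. As
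$D_3\ind^0_{ZB}D_2$, it follows that $D_3\ind^0_ZD_2$.

In particular $D_1\cap D_2=A$, $D_1\cap D_3=B$ and $D_2\cap D_3=Z$. The
$2$-orientations agree on $A$ and on $B$ by construction, and on $Z$ because
$Z_0\equiv_CZ_1$. By Lemma \ref{glue}, $N$ expands to a model of $T_f$ in which
$D_1,D_2,D_3$ are closed, with the given structure. Embed it in a model of
$T^*$. By Corollary \ref{types}, $D_1$ has the same type there as in $\UU$, and
$Z$ has the required types over $A$ and over $B$. It remains to realise the type
of $Z$ over $D_1$ in $\UU$.
\end{proof}

\begin{thm}\label{tame}
The theory $T$ is NSOP$_1$. If every vertex has finitely many neighbours, then
$T$ is simple, and its non-forking independence is $\ind^0$.
\end{thm}

\begin{proof}
Let $M\models T$, and suppose that $\tp(a/Mb)$ is finitely satisfiable in $M$.
By the usual extension properties of coheirs, on the right and on the left,
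there are $B'\equiv_{Mb}\cl(Mb)$ and $A'\equiv_{Ma}\cl(Ma)$ with $\tp(A'/B')$
finitely satisfiable in $M$. As sets, $A'=\cl(Ma)$ and $B'=\cl(Mb)$. Hence
$\cl(Ma)\ind^0_M\cl(Mb)$, and this conclusion is symmetric in $a$ and $b$.

Now suppose that $T$ has SOP$_1$, and take $M,b_0,c_0,b_1,c_1$ as in Fact
\ref{CR}. Put $C=M$, $A=\cl(Mc_0)$, $B=\cl(Mc_1)$ and $Z_i=\cl(Mb_i)$, with
enumerations that correspond under an automorphism over $M$ sending $b_0$ to
$b_1$. Proposition \ref{IT} gives a realisation of
$\tp(b_0/Mc_0)\cup\tp(b_1/Mc_1)$, a contradiction.

If the forest is locally finite, then $f_i(v)\in\acl_0(v)$, so $\cl=\acl_0$. We
apply Fact \ref{KP} to $\ind^0$. The independence theorem is Proposition
\ref{IT}. For extension, let $C\subseteq B$ be closed, and let $a$ be a tuple.
Place a copy of $\cl(Ca)$ independently from $B$ over $C$ in a model of $T_0$,
and apply Lemma \ref{glue} and Corollary \ref{types}. The other conditions are
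inherited from $T_0$.
\end{proof}

\subsection{Groups without generic types}

\begin{thm}\label{main}
Let $T_0$ be a complete nfcp theory, and let $G$ be a $\emptyset$-definable
group. Suppose that $H_1,H_2\leq G$ are infinite $\emptyset$-definable subgroups
which generate their free product. Then $T_0$ has a complete NSOP$_1$ expansion
in which
$$G=X_{11}\cup X_{21}\cup X_{12}\cup X_{22},$$
where $X_{ij}$ is $\emptyset$-definable and meets each right coset of $H_j$ in
exactly one point. In this expansion $G$ has no Kim-f-generic type over any
model.
\end{thm}

\begin{proof}
Let $V$ be the disjoint union of the sets of right cosets of $H_1$ and of $H_2$.
For each $g\in G$, join $H_1g$ to $H_2g$. As $H_1\cap H_2=1$, this identifies
$G$ with the set of edges, and the edges at a vertex are the elements of that
coset. A cycle would give a non-empty product of non-trivial elements, taken
alternately from $H_1$ and $H_2$, which is equal to $1$. So $V$ is a forest.

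Let $T$ be a completion of the associated theory $T^*$. It is NSOP$_1$ by
Theorem \ref{tame}. Put
$$X_{ij}=\{g\in G\mid f_i(H_jg)=H_{3-j}\,g\}.$$
The vertex $H_jg$ chooses exactly one edge by means of $f_i$, so $X_{ij}$ meets
$H_jg$ in exactly one point. Every edge is chosen by one of its ends, so the
four sets cover $G$. The last assertion follows from Lemma \ref{thin}.
\end{proof}

\begin{cor}\label{algebraic}
Let $G$ be a connected algebraic group over $\cee$. If $G$ is solvable, then it
has Kim-f-generic types in every expansion of the field $\cee$. If $G$ is not
solvable, then there is an NSOP$_1$ expansion of $\cee$ in which $G$ is covered
by four sets as in Theorem \ref{main}, and has no Kim-f-generic type over any
model.
\end{cor}

\begin{proof}
If $G$ is solvable, then $G(\UU)$ is amenable as an abstract group, and Remark
\ref{weakest}(3) applies.

Otherwise there is a morphism $\rho:\SL_2\to G$ with kernel contained in
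$\{\pm1\}$. Let $k_0\subseteq\cee$ be a countable algebraically closed field
over which $G$ and $\rho$ are defined, and let $t\in\cee\setminus k_0$. Let
$T_0$ be the theory of the pair $(\cee,k_0)$, with constants for $t$ and for the
elements of $k_0$. It is nfcp by Fact \ref{nfcp}. In a model $(K,k)$ of $T_0$,
the element $t$ is transcendental over $k$. Put
$$U_1=\Bigl\{\begin{pmatrix}1&ct\\0&1\end{pmatrix}\Bigm| c\in k\Bigr\},\qquad
U_2=\Bigl\{\begin{pmatrix}1&0\\ct&1\end{pmatrix}\Bigm| c\in k\Bigr\}.$$
A product of $n\geq1$ non-trivial elements, taken alternately from $U_1$ and
$U_2$, is a polynomial in $t$ with matrix coefficients over $k$. The coefficient
of $t^n$ is a non-zero multiple of an alternating product of the matrix units
$E_{12}$ and $E_{21}$, so it is non-zero. Hence the product is not $\pm1$, and
Theorem \ref{main} applies to $H_j=\rho(U_j)$.

The resulting theory is countable. It therefore has a model whose field has
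cardinality $2^{\aleph_0}$, and this field is isomorphic to $\cee$ over $k_0$.
\end{proof}

\begin{example}
Let $F$ be the free group on $a,b$, with these two elements named. The
centralisers of $a$ and $b$ are $\langle a\rangle$ and $\langle b\rangle$, and
the fact that they generate their free product is expressed by a set of
sentences. By Fact \ref{nfcp} and Theorem \ref{main}, the theory of $F$ has an
NSOP$_1$ expansion in which the group has no Kim-f-generic type.
\end{example}

\begin{rem}\label{existence}
Add to the theory of Theorem \ref{main} a new sort $P$ on which $G$ acts
regularly, with no other structure. The new theory is NSOP$_1$, since after
naming a point of $P$ it is interpretable in the old one. All points of $P$ have
the same type over any set $A$ in the old sorts. Fix $p\in P$. Then $P$ is the
union of the four sets $X_{ij}\inv\cdot p$, and each of these divides over $A$,
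because the sets $X_{ij}\inv\cdot(h\inv p)$, $h\in H_j$, are pairwise disjoint.
So the unique type of $P$ over $A$ forks over $A$. This gives another proof of
the theorem of \cite{M} that NSOP$_1$ does not imply the existence axiom.
\end{rem}

\section{Application of the construction to simple theories}

\subsection{Invariant types}

\begin{para}{\bf Setting and notation}. \label{data}
Let $k_0$ be a countable algebraically closed field of characteristic $0$ and of
infinite transcendence degree. Let $T_0$ be the theory of algebraically closed
fields containing $k_0$. A \emph{datum} is a triple $(H,X,\Gamma)$, defined over
$k_0$, such that:
\begin{enumerate}
\item $H$ is a connected algebraic group, acting transitively and with finite
kernel on the variety $X$;
\item $\Gamma\leq H(k_0)$ is free on three generators $s_1,s_2,s_3$, and acts
freely on $X(K)$ for every field $K\supseteq k_0$;
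\item every non-cyclic subgroup of $\Gamma$ is Zariski dense in $H$.
\end{enumerate}
Free subgroups satisfying (3) are called strongly dense in \cite{BGGT}. We join
each $v\in X$ to the six points $s_l^{\pm1}v$. By (2) this is a forest, whose
components are the orbits of $\Gamma$.

Fix finitely many data. Let $V$ be the disjoint union of their forests, and let
$T$ be a completion of the associated theory $T^*$. By Theorem \ref{tame}, $T$ is
simple and its non-forking independence is algebraic independence. So the field
has SU-rank $1$.
\end{para}

\begin{lem}\label{paradox}
For each of the data $(H,X,\Gamma)$, there is no $\Gamma$-invariant measure on
the $\emptyset$-definable subsets of $X$.
\end{lem}

\begin{proof}
For $s\in\{s_1^{\pm1},s_2^{\pm1},s_3^{\pm1}\}$, put
$Y_{i,s}=\{v\in X\mid f_i(v)=sv\}$. For each $i$, these six sets partition $X$.
The edge $\{v,s_lv\}$ is chosen by $v$ or by $s_lv$, so for each $l$ we have
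$$X=\bigcup_{i=1,2}\bigl(Y_{i,s_l}\cup s_l\inv Y_{i,s_l\inv}\bigr).$$
If $\mu$ is invariant, then summing over $l$ gives
$3\leq\sum_i\sum_s\mu(Y_{i,s})=2$.
\end{proof}

\begin{prop}\label{fixed}
Let $M$ be any model of $T$, not necessarily small, and let $G$ be a connected
algebraic group over $M$. Assume that $\dim G<\dim H$ for each of the data
$(H,X,\Gamma)$. Then there is a type on $G$ over $M$ which is invariant under
left translation by $G(M)$.
\end{prop}

\begin{proof}
Let $x$ be a generic point of $G$ over $M$, in the sense of algebraic geometry,
and let $\Omega=M(x)^{alg}$. Put
$$\cala=\{\alpha\in\Aut(\Omega/M)\mid \alpha(x)\in G(M)\,x\}.$$
This is a group, and for each $g\in G(M)$ it contains some $\alpha$ with
$\alpha(x)=gx$. It commutes with each $\Gamma$, so it acts on the forest
$V(\Omega)$. We will extend the $2$-orientation on $V(M)$ to an
$\cala$-invariant one on $V(\Omega)$.

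Let $(H,X,\Gamma)$ be one of the data, and let $y\in X(\Omega)\setminus X(M)$.
The component $\Gamma y$ is disjoint from $V(M)$. Put
$$\Delta=\{\delta\in\Gamma\mid\alpha(y)=\delta y\hbox{ for some }
\alpha\in\cala\}.$$
This is a subgroup of $\Gamma$. The stabiliser of the component $\Gamma y$ in
$\cala$ acts on it through the maps $\gamma y\mapsto\gamma\delta y$, with
$\delta\in\Delta$.

\smallskip\noindent
{\bf Claim}. \emph{The group $\Delta$ is cyclic, possibly trivial.}

\smallskip\noindent
\emph{Proof of the claim}. Let $Z\subseteq G\times X$ be the locus of $(x,y)$
over $M$, and let $S$ be the stabiliser of $Z$ in $G\times H$, a closed subgroup
defined over $M$. If $\alpha(x)=gx$ and $\alpha(y)=\delta y$, then
$(gx,\delta y)$ is a generic point of $Z$, so $(g,\delta)\in S$. Suppose that
$\Delta$ is not cyclic. Then $S$ projects onto $H$, by condition (3).

Let $N=\{h\in H\mid(1,h)\in S\}$. Since $S$ projects onto $H$, this is a normal
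subgroup of $H$. For $h\in N(M)$, the point $(x,hy)$ is generic in $Z$, so $hy$
is one of the finitely many conjugates of $y$ over $M(x)$. Hence a subgroup of
finite index in $N(M)$ fixes $y$, and so the identity component $N^0$ fixes $y$.
As $N^0$ is normal and $H$ acts transitively, $N^0$ acts trivially on $X$. By
condition (1), $N$ is finite. The projection $S\to G$ therefore has finite
kernel, and $\dim H\leq\dim S\leq\dim G$. This contradicts our assumption, and
proves the claim.

\smallskip
If $\delta\neq1$, the automorphism $\gamma y\mapsto\gamma\delta y$ of the tree
$\Gamma y$ fixes no vertex and inverts no edge. It is thus a translation along a
line, and fixes both ends of that line. By the claim, the stabiliser of
$\Gamma y$ in $\cala$ fixes some end of this tree. For $v\in\Gamma y$, let
$f_1(v)=f_2(v)$ be the neighbour of $v$ in the direction of that end. This is a
$2$-orientation on $\Gamma y$, invariant under the stabiliser. Do this for one
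component in each $\cala$-orbit of components outside $V(M)$, and transport the
result by $\cala$.

Now $\Omega$ is a model of $T_f$ containing $M$, and $\cala$ acts on it by
$\call$-automorphisms. Embed $\Omega$ in a model of $T^*$. This model is an
elementary extension of $M$, in which $\Omega$ is closed. By Corollary
\ref{types} every element of $\cala$ is an elementary map, so
$\tp(gx/M)=\tp(x/M)$ for all $g\in G(M)$.
\end{proof}

\subsection{Products, bi-invariant measures, and the additive group}

For a non-trivial element $w$ of the free group of rank $3$, let $\tau_w$ be the
function $\bar a\mapsto\tr w(\bar a)$ on $\SL_2^3$. It is not constant: its
value is $2$ at $(1,1,1)$, and has absolute value greater than $2$ at the
generators of a Schottky subgroup of $\SL_2({\mathbb R})$. Hence, if $\bar a$ is
a generic point of $\SL_2^3$ over $\rat$, then $\tau_w(\bar a)$ is
transcendental, and $\bar a$ freely generates a free group. Every non-cyclic
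subgroup of this free group is Zariski dense in $\SL_2$, because proper closed
subgroups of $\SL_2$ are virtually solvable.

\begin{lem}\label{datum1}
Let $H=\SL_2\times\SL_2$ act on $X=\SL_2$ by $(g,h)\cdot v=gvh\inv$. Let
$\Gamma$ be generated by the coordinates of a generic point $(s_1,s_2,s_3)$ of
$H^3$ over $\rat$, chosen in $k_0$. Then $(H,X,\Gamma)$ is a datum.
\end{lem}

\begin{proof}
The action is transitive, with kernel $\{\pm(1,1)\}$. Write $s_l=(a_l,b_l)$. For
$w\neq1$, the numbers $\tau_w(\bar a)$ and $\tau_w(\bar b)$ are algebraically
independent. So $w(\bar a)$ is not conjugate to $\pm w(\bar b)$, and in
particular $w(\bar s)$ has no fixed point on $X$.

The Zariski closure of a non-cyclic subgroup of $\Gamma$ projects onto both
factors of $H$. If it were proper, then by Goursat's lemma its image in
$\PGL_2\times\PGL_2$ would be the graph of an algebraic automorphism of
$\PGL_2$. Such an automorphism is inner, so $w(\bar a)$ would be conjugate to
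$\pm w(\bar b)$ for some $w\neq1$. We have just excluded this.
\end{proof}

For the second datum we use the tangent bundle of $\SL_2$. This is the algebraic
group $H'$ with $H'(K)=\SL_2(K[\eps])$, where $\eps^2=0$. Its elements are
uniquely of the form $(1+\eps\xi)q$, with $\xi\in\mathfrak{sl}_2$ and
$q\in\SL_2$. Fix a non-zero linear form $\lambda$ on $\mathfrak{sl}_2$, defined
over $\rat$, and let $X'$ be the space of left cosets of the subgroup
$\{1+\eps\eta\mid\lambda(\eta)=0\}$. We identify $X'$ with $\SL_2\times\ga$, by
sending the coset of $b(1+\eps\eta)$ to $(b,\lambda(\eta))$. The action of $H'$
is then
$$(1+\eps\xi)q\cdot(b,u)=
\bigl(qb,\ u+\lambda((qb)\inv\xi\,qb)\bigr).\leqno{(*)}$$

\begin{lem}\label{datum2}
Let $\Gamma'$ be generated by the coordinates of a generic point $(s_1,s_2,s_3)$
of $(H')^3$ over $\rat$, chosen in $k_0$. Then $(H',X',\Gamma')$ is a datum.
\end{lem}

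\begin{proof}
The kernel of the action is a proper $\SL_2$-invariant subspace of
$\mathfrak{sl}_2$, hence is trivial. Write $s_l=a_l+\eps v_l$. Then $\bar a$ is
generic in $\SL_2^3$, and $\bar v$ is a generic tangent vector at $\bar a$. The
projection of $\Gamma'$ to $\SL_2$ is injective, so $\Gamma'$ is free, and acts
freely by $(*)$. For $w\neq1$ we have
$$\tr w(\bar s)=\tau_w(\bar a)+\eps\,(d\tau_w)_{\bar a}(\bar v).$$
The coefficient of $\eps$ is non-zero, since $\tau_w$ is not constant and the
characteristic is $0$.

Let $S$ be the Zariski closure of a non-cyclic subgroup of $\Gamma'$. It
projects onto $\SL_2$, so its intersection with $1+\eps\,\mathfrak{sl}_2$
corresponds to an invariant subspace of $\mathfrak{sl}_2$. If $S\neq H'$, this
subspace is $0$, and $S$ is a Levi subgroup of $H'$. Levi subgroups are
conjugate in characteristic $0$ (\cite{Mo}), so $S$ is conjugate to $\SL_2$. The
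traces of its elements then have no term in $\eps$, a contradiction.
\end{proof}

\begin{thm}\label{simple-main}
There is a countable complete theory $T$, of SU-rank $1$, which expands the
theory of algebraically closed fields of characteristic $0$, and in which the
following hold.
\begin{enumerate}
\item Every connected algebraic group of dimension at most $5$ has a left
invariant global type. In particular, $\SL_2$ is definably amenable.
\item No measure on $\SL_2$ is both left and right invariant.
\item The group $\SL_2\times\SL_2$ is not definably amenable.
\item For every small model $M$, no global measure on $\ga$ is invariant both
under translations and under $\Aut(\UU/M)$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T$ be the theory given by \ref{data} for the data of Lemmas \ref{datum1}
and \ref{datum2}. Both $H$ and $H'$ have dimension $6$, so (1) follows from
Proposition \ref{fixed} with $M=\UU$.

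A bi-invariant measure on $X=\SL_2$ would be $\Gamma$-invariant, so (2) follows
from Lemma \ref{paradox}. The image of a left invariant measure on
$\SL_2\times\SL_2$ under $(g,h)\mapsto gh\inv$ would be bi-invariant. This gives
(3).

For (4), suppose that $\mu$ is such a measure. By Proposition \ref{fixed}, there
is $b\in\SL_2(\UU)$ such that $qb\equiv_Mb$ for all $q\in\SL_2(M)$. For a
$\emptyset$-definable set $D\subseteq X'$, put
$$\nu(D)=\mu(\{u\mid(b,u)\in D\}).$$
This is a measure on $X'$. Let $h=(1+\eps\xi)q\in\Gamma'$. By $(*)$ there is
$c\in\UU$ such that $h\cdot(b,u)=(qb,u+c)$ for all $u$. Using first the
invariance of $\mu$ under translations, and then its invariance under
$\Aut(\UU/M)$, we obtain
\begin{align*}
\nu(h\inv D)&=\mu(\{u\mid(qb,u+c)\in D\})\\
&=\mu(\{u\mid(qb,u)\in D\})=\nu(D).
\end{align*}
Thus $\nu$ is $\Gamma'$-invariant, which contradicts Lemma \ref{paradox}.
\end{proof}

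\begin{rem}
A definable global measure is invariant over a small model. So by (4), no
translation invariant measure on $\ga$ is definable, although $\ga$ is abelian.
Moreover, $H'$ is not definably amenable, since it acts definably on $X'$. It is
an extension of $\SL_2$ by an abelian group, and both of these have left
invariant global types.
\end{rem}

\begin{para}{\bf Some questions}.
\begin{itemize}[noitemsep]
\item Is there a pure field with NSOP$_1$ theory in which $\SL_2$ has no
Kim-f-generic type? Is there a pure group with NSOP$_1$ theory and no such
type?
\item Does the theory $T$ of Corollary \ref{algebraic} itself satisfy the
existence axiom?
\item Must a group without Kim-f-generic types, definable in an NSOP$_1$ theory,
contain a non-abelian free subgroup in some model?
\end{itemize}
\end{para}

\begin{thebibliography}{99}

\bibitem{B} Y. Bossut, Looking for stabilizers in NSOP$_1$, arXiv:2505.15573.

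\bibitem{BGGT} E. Breuillard, B. Green, R. Guralnick, T. Tao, Strongly dense
free subgroups of semisimple algebraic groups, Israel J. Math. 192 (2012).

\bibitem{CR1} Z. Chatzidakis, N. Ramsey, Measures on perfect $e$-free PAC
fields, arXiv:2202.03500.

\bibitem{CR2} Z. Chatzidakis, N. Ramsey, Measures on bounded perfect PAC
fields, arXiv:2504.14006.

\bibitem{C} A. Chernikov, A counterexample to Petrykowski's conjecture,
arXiv:2609.05711.

\bibitem{CHKKMPR} A. Chernikov, E. Hrushovski, A. Kruckman, K. Krupi\'nski,
S. Moconja, A. Pillay, N. Ramsey, Invariant measures in simple and in small
theories, J. Math. Log. 23 (2023), 2250025.

\bibitem{ChR} A. Chernikov, N. Ramsey, On model-theoretic tree properties,
J. Math. Log. 16 (2016).

\bibitem{CS} A. Chernikov, P. Simon, Definably amenable NIP groups, J. Amer.
Math. Soc. 31 (2018), 609--641.

\bibitem{D} J. Dobrowolski, Sets, groups, and fields definable in vector spaces
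with a bilinear form, Ann. Inst. Fourier 73 (2023).

\bibitem{HP} E. Hrushovski, A. Pillay, On NIP and invariant measures, J. Eur.
Math. Soc. 13 (2011).

\bibitem{KR} I. Kaplan, N. Ramsey, On Kim-independence, J. Eur. Math. Soc. 22
(2020).

\bibitem{KP} B. Kim, A. Pillay, Simple theories, Ann. Pure Appl. Logic 88
(1997).

\bibitem{KrR} A. Kruckman, N. Ramsey, Generic expansion and Skolemization in
NSOP$_1$ theories, Ann. Pure Appl. Logic 169 (2018).

\bibitem{Mo} G. D. Mostow, Fully reducible subgroups of algebraic groups, Amer.
J. Math. 78 (1956).

\bibitem{M} S. Mutchnik, An NSOP$_1$ theory without the existence axiom,
preprint (2024).

\bibitem{Pi} A. Pillay, Definability and definable groups in simple theories,
J. Symbolic Logic 63 (1998).

\bibitem{Po} B. Poizat, Paires de structures stables, J. Symbolic Logic 48
(1983).

\bibitem{Sh} S. Shelah, \emph{Classification theory and the number of
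non-isomorphic models}, 2nd edition, North-Holland, 1990.

\bibitem{Sk} R. Sklinos, The free group does not have the finite cover
property, Israel J. Math. 227 (2018).

\end{thebibliography}

\end{document}
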